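\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{note}[theorem]{Note}

\def\Proof{\noindent \it Proof -- \rm}
\def\qed{\hspace{3.5mm}\hfill\vbox{\hrule height 3pt depth 2pt width 2mm}\bigskip}
\def\Sym{{\bf Sym}}
\def\FQSym{{\bf FQSym}}
\def\MR{{\rm MR}}
\def\G{{\bf G}}
\def\K{{\mathbb K}}
\def\N{{\mathbb N}}
\def\HH{{\mathbb H}}
\def\SG{{\mathfrak S}}
\def\gg{{\mathfrak g}}
\def\hh{{\mathfrak h}}
\def\uu{{\mathfrak u}}
\def\SP{{\rm S}}
\def\QQ{{\mathcal Q}}
\def\RR{{\mathcal R}}
\def\<{\langle}
\def\>{\rangle}

\title[Generators and relations for descent algebras]
{Generators and relations for the descent algebras of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

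\begin{document}

\begin{abstract}
We obtain presentations of the descent algebras of the wreath products
$C\wr\SG_n$ introduced by Novelli and Thibon, for any monoid $C$ and over any
field in which $n!\neq0$. These algebras are graded, and their component of
degree zero consists of the ordinary multi-symmetric functions. We prove that
they are generated in degrees zero and one, with relations in degrees two and
three. This bound is optimal for all $n\ge6$, and holds as well for the
Mantaci-Reutenauer algebras of any group. For finite abelian groups, we give an
explicit list of relations. In particular, Solomon's descent algebra of $\SG_n$
is defined by quiver relations of lengths two and three, as conjectured by
Bishop and Pfeiffer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hopf algebra $\Sym$ of noncommutative symmetric functions \cite{NCSF1} has
an internal product, for which its homogeneous components are anti-isomorphic
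to Solomon's descent algebras of the symmetric groups \cite{Sol}. It has two
colored versions, both related to the wreath products $C\wr\SG_n$: the
Mantaci-Reutenauer algebra $\MR^{(C)}$ \cite{MR}, and the larger algebra
$\Sym^{(C)}$ of noncommutative multi-symmetric functions of Novelli and Thibon
\cite{NT}. The main result of \cite{NT} (Theorem 5.8) states that when $C$ is a
commutative semigroup, $\Sym_n^{(C)}$ is stable under the product of the wreath
product and satisfies the splitting formula. This yields an internal product on
ordinary multi-symmetric functions. Baumann and Hohlweg \cite{BH} have extended
the construction to colors taken in an arbitrary algebra.

Much is known about the structure of these algebras in the case of one color.
The idempotents and Cartan invariants are due to Garsia and Reutenauer
\cite{GR}, the powers of the radical to Blessenohl and Laue \cite{BL}, and the
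quiver is described in \cite{Sch,Sal}. However, the relations are known only
through an algorithm of Pfeiffer \cite{Pf}. Bishop and Pfeiffer
\cite[Conjecture 24]{BP} conjectured that two families, the branch and Jacobi
relations, are sufficient, and in particular that the relations have length two
or three. They checked this for $n\le15$. With several colors, one knows the
radical of $\MR_n^{(C)}$ for abelian $C$ \cite{BH}, and its Loewy length in
type $B$ \cite{Bon}; see also \cite{MS,BBS} for an approach by semigroups. We
are not aware of a presentation valid for all $n$ in any of these cases.

In this paper, we strengthen the theorem of Novelli and Thibon to a
presentation. Let $C$ be any monoid, possibly infinite or noncommutative, and
assume that $n!\ne0$ in the ground field. We show that $\Sym_n^{(C)}$ is a
graded algebra, whose component of degree zero is the algebra of ordinary
multi-symmetric functions of weight $n$. Our main result
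(Theorem~\ref{main}) is that \emph{$\Sym_n^{(C)}$ is generated by its
components of degrees $0$ and $1$, and all its relations follow from those of
degrees $2$ and $3$}. The same is true of $\MR_n^{(C)}$ for any group $C$.
Cubic relations are necessary for every $C$ as soon as $n\ge6$
(Proposition~\ref{sharp}).

When $C$ is a finite abelian group, we obtain a quiver and six explicit
families of relations (Theorem~\ref{explicit}). For the trivial group, this
proves the bound on the lengths conjectured by Bishop and Pfeiffer. Our
relations are of the same two kinds as theirs, but we do not compare the two
lists term by term, and ours is not minimal.

We start by interpreting the internal product as a substitution of Lie
polynomials. For one color, this goes back to \cite{GR} (see also \cite{NST}),
and it underlies the forests of \cite{BP}. The new step is to trade the descent
algebra for a nilpotent Lie algebra of derivations of a free Lie algebra. This
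Lie algebra is an iterated semi-direct product of abelian ones, which allows us
to bound the degrees of its second homology group.

We do not treat the characteristics dividing $n!$. There, the quiver is
different, and it is not known in general even for one color \cite{EL}.

\section{Background and notations}

\subsection{Conventions}

We fix an integer $n\ge1$ and a field $\K$ in which $n!\neq0$. Our free
algebras are graded by a \emph{weight}, and are truncated in weights greater
than $n$. The word \emph{degree} is reserved for another grading, to be defined
in Section~\ref{sec-grading}. If $\mu$ is a partition, $\mu(m)$ is the
multiplicity of the part $m$, and $\mu!=\prod_m\mu(m)!$.

For an algebra $B$ and $s\le n$, let $\Gamma^s(B)\subseteq B^{\otimes s}$ be
the algebra of symmetric tensors. It is spanned by the $y^{\otimes s}$, and
generated by the elements
$\sum_i 1\otimes\cdots\otimes y\otimes\cdots\otimes1$, with $y$ in position
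$i$. We identify the symmetric power $\SP^s(B)$ with $\Gamma^s(B)$ by
\begin{equation}
y_1\cdots y_s\longmapsto
\sum_{\tau\in\SG_s}y_{\tau(1)}\otimes\cdots\otimes y_{\tau(s)}.
\end{equation}

\subsection{Colored permutations as operators}

Let $C$ be a monoid and $R=\K C$. The algebra $\FQSym^{(C)}$ of \cite{NT} has a
basis $\G_{\sigma,u}$, with $\sigma\in\SG_m$ and $u\in C^m$. Its external and
internal products are
\begin{equation}
\G_{\sigma',u'}\G_{\sigma'',u''}=\sum_\sigma\G_{\sigma,u'u''},
\qquad
\G_{\sigma,u}*\G_{\tau,v}=\G_{\tau\sigma,\,u\cdot(v\sigma)}.
\end{equation}
In the first formula, $\sigma$ runs over the concatenations of two words which
standardize to $\sigma'$ and $\sigma''$. In the second one,
$(u\cdot(v\sigma))_i=u_iv_{\sigma(i)}$.

Let $E$ be a free left $R$-module of rank $n$. Its tensor algebra $T(E)$ over
$\K$ is a cocommutative Hopf algebra, $E$ being primitive. Let $\G_{\sigma,u}$
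act on $E^{\otimes m}$ by
\begin{equation}
w_1\cdots w_m\longmapsto(u_1w_{\sigma(1)})\cdots(u_mw_{\sigma(m)}),
\end{equation}
and by zero in the other weights. As in the uncolored case \cite{Reu}, this
action is faithful, the external product is the convolution of operators, and
the internal product is their composition.

For $y\in R^{\otimes m}$, we denote by $S_y\in\FQSym^{(C)}$ the multiplication
by $y$ on $E^{\otimes m}$.

\subsection{The algebras $\Sym^{(C)}$ and $\MR^{(C)}$}

We shall deal simultaneously with two cases:
\begin{enumerate}
\item[(a)] $C$ is a monoid, and $\RR=R$;
\item[(b)] $C$ is a group, and $\RR=C$.
\end{enumerate}
Let $B_m$ be the span of the $r^{\otimes m}$ for $r\in\RR$. It is an algebra,
with unit $x_m=1^{\otimes m}$, and $B_{p+q}\subseteq B_p\otimes B_q$. Let $D$ be
generated by the $S_y$, $y\in B_m$, $m\ge1$, for the external product. Then
$D=\Sym^{(C)}$ in case (a), where $B_m=\Gamma^m(R)$, and $D=\MR^{(C)}$ in case
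(b). In both cases, $D$ is the free associative algebra on the space of these
$S_y$ (\cite[Theorem 4.1]{NT}, see also \cite{BH}). We write $D_n$ for its
component of weight $n$.

\begin{lemma}\label{cancel}
The space $B_p\otimes B_q$ is spanned by the products $y\,(z\otimes x_q)$, with
$y\in B_{p+q}$ and $z\in B_p$.
\end{lemma}

\Proof
Their span is stable under right multiplication by $B_p\otimes x_q$, so it is
enough to show that it contains $x_p\otimes r^{\otimes q}$ for $r\in\RR$. If $g$
is invertible, we have
\begin{equation}
x_p\otimes g^{\otimes q}
=g^{\otimes(p+q)}\left((g^{-1})^{\otimes p}\otimes x_q\right).
\end{equation}
In case (b), take $g=r$. In case (a), take $g=1+tr\in R[[t]]$ and extract the
coefficient of $t^q$.
\qed

\subsection{Homology of Lie algebras}

We need the following standard facts \cite[Chapter 7]{Wei}.

A positively graded Lie algebra $\uu$ is generated in degree $1$ if $H_1(\uu)$
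is concentrated in this degree. By Hopf's formula, its relations are then
generated in the degrees where $H_2(\uu)\ne0$. Similarly, a nonnegatively
graded $\uu$-module $N$ is generated in the degrees where $H_0(\uu,N)\neq0$.

If $L$ is free on $V$, then $H_1(L)=V$ and $H_j(L)=0$ for $j\ge2$.

If $W$ is an abelian ideal acting trivially on $N$, the Chevalley-Eilenberg
complex of a semi-direct product $\hh\ltimes W$ splits, so that
\begin{equation}\label{split}
H_i(\hh\ltimes W,N)=\bigoplus_jH_{i-j}(\hh,\Lambda^jW\otimes N).
\end{equation}
For arbitrary $N$, we have the Hochschild-Serre exact sequence
\begin{equation}\label{HS}
H_0(\hh,H_1(W,N))\longrightarrow H_1(\hh\ltimes W,N)
\longrightarrow H_1(\hh,H_0(W,N)).
\end{equation}

\section{The internal product as a substitution}

\subsection{Primitive generators}

In any associative algebra, write
\begin{equation}
\<Z_1,\dots,Z_k\>=\frac1{k!}\sum_{\tau\in\SG_k}Z_{\tau(1)}\cdots Z_{\tau(k)}.
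\end{equation}
By the Poincar\'e-Birkhoff-Witt theorem, a free associative algebra is the
direct sum over $k$ of the spans of the symmetrized products of $k$ Lie
elements. In $T(E)$, the projection onto the summand $k=1$ is the Eulerian
idempotent $\pi=\log({\rm id})$, the logarithm being taken for the convolution
\cite[Chapter 3]{Reu}. In weights at most $n$, this only requires $n!\ne0$.

For $y\in B_m$, set $\phi(y)=S_y\circ\pi$. If $r\in\RR$, the series
$\sigma_r=\sum_{m\ge0}S_{r^{\otimes m}}$ is the Hopf endomorphism of $T(E)$
extending $w\mapsto rw$. Hence, it commutes with $\pi$, the map
$F\mapsto\sigma_r\circ F$ is a morphism for the convolution, and
\begin{equation}
\sum_{m\ge1}\phi(r^{\otimes m})=\log\sigma_r,
\qquad \phi(y)*\phi(z)=\phi(yz).
\end{equation}
Thus, $\phi(y)-S_y$ is a combination of products of at least two generators of
$D$, and the $\phi(y)$ also generate $D$ freely. From now on, we identify $y$
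with $\phi(y)$, so that
\begin{equation}
D=T(V),\qquad V=\bigoplus_{m\ge1}B_m,
\end{equation}
and the product of $B_m$ is denoted by $*$. The elements of the $B_m$ will be
called \emph{letters}.

Let $L=\bigoplus L_m\subset D$ be the free Lie algebra on $V$. Since $T(E)$ is
cocommutative, the operators $Q\in L$ take their values in the Lie elements of
$T(E)$. Therefore, $y*Q=S_y\circ Q$. As composition with $\sigma_r$ is an
algebra endomorphism of $D$ preserving $V$, we see that $L_m$ is a left
$B_m$-module, and that the bracket $L_p\otimes L_q\to L_{p+q}$ is
$B_{p+q}$-linear. Of course, $y*Q=0$ if $y$ and $Q$ have different weights.

\subsection{The substitution formula}

\begin{theorem}\label{subst}
For letters $y_1,\dots,y_k$ and $Q_1,\dots,Q_l\in L$,
\begin{equation}\label{eq-subst}
(y_1\cdots y_k)*\<Q_1,\dots,Q_l\>
=\delta_{kl}\sum_{\tau\in\SG_k}(y_1*Q_{\tau(1)})\cdots(y_k*Q_{\tau(k)}).
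\end{equation}
In particular, $D_n$ is stable under the internal product.
\end{theorem}

\Proof
Let $Z_1,\dots,Z_l$ be Lie elements of $T(E)$. The $k$-fold coproduct of
$\<Z_1,\dots,Z_l\>$ is the sum of the
$\<Z_{I_1}\>\otimes\cdots\otimes\<Z_{I_k}\>$ over all decompositions of
$\{1,\dots,l\}$ into $k$ possibly empty subsets. Such a term is killed by
$\pi^{\otimes k}$, unless all the subsets are singletons. So the operator
$y_1\cdots y_k$ maps $\<Z_1,\dots,Z_l\>$ to
$\delta_{kl}\sum_\tau y_1(Z_{\tau(1)})\cdots y_k(Z_{\tau(k)})$. On the other
hand, by cocommutativity,
\begin{equation}
\<Q_1,\dots,Q_l\>(w)=\sum\<Q_1(w_{(1)}),\dots,Q_l(w_{(l)})\>.
\end{equation}
Composing the two formulas, and using cocommutativity once more, we get
(\ref{eq-subst}).
\qed

\subsection{The grading}\label{sec-grading}

Give the \emph{degree} $j-1$ to a bracket of $j$ letters, and the degree
$\sum_i\deg Q_i$ to $\<Q_1,\dots,Q_l\>$. Let $D_n^d$ be the component of degree
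$d$ of $D_n$.

\begin{corollary}\label{graded}
We have $D_n^d*D_n^{d'}\subseteq D_n^{d+d'}$. The commutative image
$T(V)\to\SP(V)$ is bijective in degree $0$ and zero in positive degrees, and
\begin{equation}\label{degzero}
D_n^0\simeq\prod_{\mu\vdash n}\ \bigotimes_{m\ge1}\Gamma^{\mu(m)}(B_m)
\end{equation}
as an algebra.
\end{corollary}

\Proof
Substituting Lie elements for the letters of a symmetrized product of $j$ Lie
elements gives a product of the same form, and the degrees add up. The
assertion about the commutative image is clear. Finally, (\ref{eq-subst}) gives
$\<y_1,\dots,y_k\>*\<z_1,\dots,z_k\>
=\sum_\tau\<y_1*z_{\tau(1)},\dots,y_k*z_{\tau(k)}\>$,
which is the product of symmetric tensors.
\qed

We denote by $1_\mu$ the unit of the factor $\mu$ in (\ref{degzero}). The sum
of the $1_\mu$ is the component of weight $n$ of $\exp(\sum x_m)=\sigma_1$, that
is, the unit of $D_n$. In case (a), $D_n^0$ is the algebra of ordinary
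multi-symmetric functions of weight $n$, with its internal product.

\begin{note}
{\rm
Theorem~\ref{subst} and Corollary~\ref{graded} remain true in case (a) for a
semigroup without unit, as one sees by adjoining one. The unit is needed in the
sequel.
}
\end{note}

\section{A Lie algebra of derivations}

\subsection{Definition of $\gg$ and $\uu$}

For $Q\in L_m$, let $\partial_Q$ be the derivation of $D$ such that
$\partial_Qy=y*Q$ for all letters $y$. It preserves each $L_a$, on which it is
$B_a$-linear, since it commutes with composition by $\sigma_r$. Hence,
\begin{equation}
[\partial_P,\partial_Q]=\partial_{\{P,Q\}},\qquad\text{where}\quad
\{P,Q\}=\partial_PQ-\partial_QP.
\end{equation}
As $\partial_Qx_m=Q$, this bracket makes $\gg=\bigoplus_{m\le n}L_m$ into a Lie
algebra, graded by the degree. Write $L_m=B_m\oplus L_m^+$, where $L_m^+$ is
the part of positive degree, and set
\begin{equation}
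\uu=\bigoplus_{m\le n}L_m^+,\qquad \uu_{<m}=\bigoplus_{a<m}L_a^+.
\end{equation}
The elements of $L_m^+$ only involve letters of weight less than $m$. Thus, for
$P\in L_m^+$, the derivation $\partial_P$ kills $L_m^+$ and all the $L_a$ with
$a<m$. It follows that $L_m^+$ is abelian, and that
\begin{equation}\label{tower}
\uu_{<m+1}=\uu_{<m}\ltimes L_m^+.
\end{equation}
We regard $B_a=L_a/L_a^+$ as a trivial $\uu$-module. Tensor products are graded
by the sum of the degrees.

\subsection{Generators of $\uu$}

For $m/2\le a\le m$, let $F_a\subseteq L_m^+$ be the sum of the
$[L_{b},L_{m-b}]$ for $a\le b<m$. This is a decreasing filtration of $L_m^+$ by
submodules, both for $\uu_{<m}$ and for $B_m$, and $F_m=0$.

\begin{lemma}\label{filt}
For $m/2\le a<m$, the bracket induces a surjective map of $\uu_{<m}$-modules
$L_a\otimes B_{m-a}\to F_a/F_{a+1}$, which raises the degree by $1$.
\end{lemma}

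\Proof
By the Jacobi identity $[X,[P,Q]]=[[X,P],Q]-[[X,Q],P]$, we have
$[L_a,L_{m-a}^+]\subseteq F_{a+1}$.
\qed

\begin{lemma}\label{gen}
Let $a,b<m$, with $a\neq b$. As $\uu_{<m}$-modules,
\begin{enumerate}
\item $L_a$, $L_a\otimes L_b$ and $\SP^2L_a$ are generated in degree $0$;
\item $L_m^+$ is generated in degree $1$;
\item $L_a\otimes L_a$ is generated in degrees at most $1$.
\end{enumerate}
Moreover, $H_1(\uu_{<m})$ is concentrated in degree $1$.
\end{lemma}

\Proof
Let $P,P'\in L_a^+$ and $y\in B_a$. We have $P=\partial_Px_a$. For the tensor
product, we can assume that $a>b$. If $Q\in L_b^+$ and $Z\in L_b$, then
$y\otimes Q=\partial_Q(y\otimes x_b)$ and $P\otimes Z=\partial_P(x_a\otimes Z)$.
In $\SP^2L_a$, we have
\begin{equation}
\partial_P(x_a^2)=2x_aP,\qquad
\partial_P(x_ay)=Py+x_a(y*P),\qquad
\partial_P(x_aP')=PP'.
\end{equation}
This proves (1), and (2) follows by Lemma~\ref{filt}.

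For $Z\in L_a$, we have
$P\otimes Z=\partial_P(x_a\otimes Z)-x_a\otimes\partial_PZ$, so that
$L_a\otimes L_a$ is generated by $B_a\otimes B_a$ and $B_a\otimes L_a^+$. Since
$\uu_{<a}$ kills the subspace $B_a$, (3) follows from (2) applied to $L_a^+$.

Finally, $H_1(\uu_{<m})=\bigoplus_{a<m}H_0(\uu_{<a},L_a^+)$ by (\ref{split})
and (\ref{tower}).
\qed

\subsection{Relations of $\uu$}

\begin{lemma}\label{hone}
For $a<m$, the space $H_1(\uu_{<m},L_a)$ vanishes in degrees greater than $2$.
\end{lemma}

\Proof
By (\ref{split}) and (\ref{tower}),
\begin{equation}
H_1(\uu_{<m},L_a)=H_1(\uu_{<a+1},L_a)\oplus
\bigoplus_{a<c<m}H_0(\uu_{<c},L_c^+\otimes L_a).
\end{equation}
By Lemma~\ref{filt}, $L_c^+\otimes L_a$ is filtered by quotients of the modules
$L_p\otimes B_{c-p}\otimes L_a$, shifted by one degree. By Lemma~\ref{gen}, it is
generated in degrees at most $2$.

To the first summand, we apply (\ref{HS}) with the ideal $L_a^+$. The term on
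the right is $H_1(\uu_{<a})\otimes B_a$, which is of degree $1$. It remains to
show that the $\uu_{<a}$-module $H_1(L_a^+,L_a)$ is generated in degrees at most
$2$. Since $L_a^+$ maps $B_a$ to $L_a^+$ and kills $L_a^+$, the
Chevalley-Eilenberg complex shows that this module is the direct sum of the
kernel of
\begin{equation}
L_a^+\otimes B_a\longrightarrow L_a^+,\qquad P\otimes y\longmapsto y*P,
\end{equation}
and of the quotient $W$ of $L_a^+\otimes L_a^+$ by the elements
$P\otimes(y*Q)-Q\otimes(y*P)$, $y\in B_a$. The above map is split by
$P\mapsto P\otimes x_a$. Its kernel is thus a direct summand of
$L_a^+\otimes B_a$, and is generated in degree $1$.

Write $P\cdot Q$ for the class of $P\otimes Q$ in $W$. Taking first $y=x_a$, we
find that
\begin{equation}\label{balanced}
P\cdot Q=Q\cdot P,\qquad (y*P)\cdot Q=P\cdot(y*Q).
\end{equation}
Let $(F_p)$ be the filtration of $L_a^+$, and let $W_s$ be the sum of the
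$F_p\cdot F_{p'}$ for $p+p'\ge s$. Then $W_s/W_{s+1}$ is the sum of the images of
the modules $F_p/F_{p+1}\otimes F_{p'}/F_{p'+1}$ with $p+p'=s$. For $p\ne p'$,
these are generated in degree $2$, by Lemmas~\ref{filt} and~\ref{gen}.

Suppose that $p=p'$, and let $q=a-p$. By Lemma~\ref{cancel}, $F_p/F_{p+1}$ is
spanned by the $y*[X,x_q]$, with $y\in B_a$ and $X\in L_p$. By
(\ref{balanced}), the image under consideration is therefore spanned by the
elements
\begin{equation}
[X,x_q]\cdot\left(y*[X',x_q]\right),\qquad X,X'\in L_p,\quad y\in B_a,
\end{equation}
and this expression is symmetric in $X$ and $X'$. Modulo $W_{s+1}$, it is also
$\uu_{<a}$-equivariant in $(X,X')$, because $[L_p,L_q^+]\subseteq F_{p+1}$. So the
image is a quotient of $\SP^2L_p\otimes B_a$, shifted by two degrees, and it is
generated in degree $2$ by Lemma~\ref{gen}.
\qed

\begin{theorem}\label{lie}
The Lie algebra $\uu$ is generated in degree $1$, and its relations are
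generated in degrees $2$ and $3$.
\end{theorem}

\Proof
The first assertion is contained in Lemma~\ref{gen}. By (\ref{split}) and
(\ref{tower}),
\begin{equation}
H_2(\uu)=\bigoplus_{m\le n}
\left(H_0(\uu_{<m},\Lambda^2L_m^+)\oplus H_1(\uu_{<m},L_m^+)\right).
\end{equation}
We fix $m$, set $\hh=\uu_{<m}$, and show that both terms vanish in degrees
greater than $3$.

The module $\Lambda^2L_m^+$ is filtered by quotients of the
$L_a\otimes L_b\otimes B_{m-a}\otimes B_{m-b}$, shifted by two degrees. Hence,
Lemma~\ref{gen} settles the first term.

For the second one, consider the Chevalley-Eilenberg complex of $L$, for its
ordinary bracket, and give the degree $k-1$ to an exterior product involving
$k$ letters in all. As $L$ is free, the spaces $K_j=(\Lambda^{j+2}L)_m$, $j\ge0$,
form a resolution of $L_m^+$ by $\hh$-modules. Thus, $H_1(\hh,L_m^+)$ is the
hyperhomology group $\HH_1(\hh,K)$.

The differential does not decrease the largest weight of a factor in an
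exterior product. This defines a finite filtration of $K$ by subcomplexes. Let
$G^a$ be the subquotient in which the largest weight is $a$. It is enough to
bound the degrees of each $\HH_1(\hh,G^a)$.

\smallskip
\emph{Case $a>m/2$.} Here $G^a=L_a\otimes(\Lambda^{\ge1}L)_{m-a}$, shifted by one
degree, and $(\Lambda^{\ge1}L)_{m-a}$ is a resolution of $B_{m-a}$. So
$\HH_1(\hh,G^a)$ is $H_1(\hh,L_a)\otimes B_{m-a}$, shifted by one degree, and we
conclude by Lemma~\ref{hone}.

\smallskip
\emph{Case $a=m/2$.} The complex $L_a\otimes(\Lambda^{\ge1}L)_a$ maps onto $G^a$.
The kernel is that of $L_a\otimes L_a\to\Lambda^2L_a$, that is, $\SP^2L_a$
placed at $j=0$. This gives an exact sequence
\begin{equation}
H_1(\hh,L_a)\otimes B_a\longrightarrow\HH_1(\hh,G^a)
\longrightarrow H_0(\hh,\SP^2L_a),
\end{equation}
whose extreme terms are shifted by one degree. We conclude by
Lemmas~\ref{hone} and~\ref{gen}.

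\smallskip
\emph{Case $a<m/2$.} Now $G_0^a=0$, so that $\HH_1(\hh,G^a)=H_0(\hh,N)$, where
$N$ is the cokernel of $G_2^a\to G_1^a$. It is spanned by the
$X\wedge Y\wedge Z$, with factors of weights $a\ge b\ge c$. Let $N_b$ be the
submodule spanned by those whose middle weight is at least $b$. If $Z=[P,Q]$,
the boundary of $X\wedge Y\wedge P\wedge Q$ gives, in $N$,
\begin{equation}
X\wedge Y\wedge[P,Q]
=\pm X\wedge[Y,P]\wedge Q\pm X\wedge[Y,Q]\wedge P\ \in N_{b+1},
\end{equation}
since the terms having a factor of weight greater than $a$ are zero. Hence,
$N_b/N_{b+1}$ is a quotient of $L_a\otimes L_b\otimes B_c$, shifted by two
degrees. By Lemma~\ref{gen}, it is generated in degrees at most $3$.
\qed

\section{Algebraic structure of $\Sym_n^{(C)}$ and $\MR_n^{(C)}$}

\subsection{From $\gg$ to the descent algebra}

Let $A=\bigoplus A^d$ be the opposite algebra of $(D_n,*)$. We realize it as
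the algebra of operators $\rho_G:F\mapsto F*G$ on $D_n$. By
Theorem~\ref{subst}, $1_\mu$ is the projection onto the span of the words whose
letters have weights $\mu$. Moreover, the symmetrized product followed by
$G\mapsto\rho_G$ is a bijection
\begin{equation}\label{pbw}
\bigotimes_m\SP^{\mu(m)}(L_m)\longrightarrow A1_\mu.
\end{equation}
Again by Theorem~\ref{subst}, if $Q\in L_m$, the restriction of $\partial_Q$ to
$D_n$ is $\rho_G$, where
\begin{equation}
G=\sum_{\nu\vdash n-m}\frac1{\nu!}\<Q,x_{\nu_1},x_{\nu_2},\dots\>.
\end{equation}
We have thus a morphism of graded Lie algebras $\gg\to A$.

\begin{proposition}\label{univ}
Let $f:\tilde A\to A$ be a morphism of algebras. Assume that $A^0\to A$ lifts to
a morphism of algebras $A^0\to\tilde A$, and that $\gg\to A$ lifts to a morphism
of Lie algebras $\gg\to\tilde A$. If these lifts agree on $\gg^0=V$ and their
images generate $\tilde A$, then $f$ is bijective.
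\end{proposition}

\Proof
In terms of (\ref{degzero}), a letter $y\in B_m$ is mapped to
$\sum_i1\otimes\cdots\otimes y\otimes\cdots\otimes1$ in each factor
$\Gamma^{\mu(m)}(B_m)$. In particular, $x_m$ is mapped to
$h_m=\sum_\mu\mu(m)1_\mu$, and the $1_\mu$ are polynomials in the $h_m$. Hence,
$\gg^0$ generates $A^0$, and $\tilde A$ is a quotient of $U(\gg)$. By the
Poincar\'e-Birkhoff-Witt theorem,
\begin{equation}
\tilde A1_\mu=U(B_n)U(L_n^+)\cdots U(B_2)U(L_2^+)\,U(B_1)\,1_\mu.
\end{equation}

The element $h_m$ commutes with $L_a$ for $a<m$, and $[h_m,P]=-P$ for
$P\in L_m^+$. So if $v\in U(L_{m-1})\cdots U(L_1)1_\mu$ and
$P_1,\dots,P_j\in L_m^+$, then $v'=P_1\cdots P_jv$ satisfies
$h_mv'=(\mu(m)-j)v'$. For $m\ge2$, the eigenvalues of $h_m$ are integers between
$0$ and $n/2$, and none of them is equal to $-1$ in $\K$. Thus $v'=0$ for
$j=\mu(m)+1$, hence for all larger $j$. For $j\le\mu(m)$, the algebra $U(B_m)$
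acts on $v'$ through $\Gamma^{\mu(m)-j}(B_m)$.

It follows that $\tilde A1_\mu$ is spanned by the products
$\omega_n\cdots\omega_11_\mu$, in which each $\omega_m$ has the form
\begin{equation}
\omega_m=\beta\,P_1\cdots P_j,\qquad
\beta\in\SP^{\mu(m)-j}(B_m),\quad P_i\in L_m^+.
\end{equation}
Here, $\beta$ stands for the element of $A^0$ with component $\beta\otimes1$ in
the factors $\nu$ such that $\nu(m)=\mu(m)-j$, and zero in the others. Since
the $P_i$ commute, we obtain a linear surjection
\begin{equation}\label{surj}
\bigotimes_m\SP^{\mu(m)}(L_m)
=\bigotimes_m\bigoplus_j\SP^{\mu(m)-j}(B_m)\otimes\SP^j(L_m^+)
\longrightarrow\tilde A1_\mu.
\end{equation}
Now, $f(\omega_m)$ substitutes the $P_i$ and the factors of $\beta$ in the
letters of weight $m$ of a word, in all possible ways. It only produces letters
of weight at most $m$, which are not affected by the subsequent factors. So
(\ref{surj}) followed by $f$ is the bijection (\ref{pbw}), and $f$ is bijective
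on each $\tilde A1_\mu$.
\qed

\subsection{The presentation}

\begin{theorem}\label{main}
Let $\K$ be a field in which $n!\ne0$. Let $D_n$ be either $\Sym_n^{(C)}$ for a
monoid $C$, or $\MR_n^{(C)}$ for a group $C$, with the internal product. Then,
the canonical map
\begin{equation}
T_{D_n^0}(D_n^1)\longrightarrow D_n
\end{equation}
from the tensor algebra of the bimodule $D_n^1$ is surjective, and its kernel is
generated by elements of degrees $2$ and $3$.
\end{theorem}

\Proof
It is equivalent to prove this for $A$. Applying Proposition~\ref{univ} to the
subalgebra generated by $A^0$ and the image of $\gg$, we see that this
subalgebra is $A$. By Theorem~\ref{lie}, $A$ is then generated by $A^0$ and the
image of $\uu^1$, whence the surjectivity.

Let $\tilde A$ be the quotient of $T_{A^0}(A^1)$ by the ideal generated by the
elements of degrees $2$ and $3$ of the kernel. The map $\tilde A\to A$ is
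bijective in degrees at most $3$. By Theorem~\ref{lie}, the map $\uu^1\to A^1$
extends to a morphism of Lie algebras $\uu\to\tilde A$. For $y\in\gg^0$, the
identity $[y,P]=\{y,P\}$ holds in $\tilde A$ when $P\in\uu^1$. Both sides being
derivations in $P$, it holds for all $P\in\uu$. We have thus lifted $\gg$, and
Proposition~\ref{univ} gives $\tilde A=A$.
\qed

\subsection{The radical}

The following consequence extends to all finite groups some results of
\cite{BL,BH,Bon}.

\begin{corollary}
Let $C$ be a finite group of order invertible in $\K$. The radical of $D_n$ is
the kernel of the commutative image, and its $j$-th power is
$\bigoplus_{d\ge j}D_n^d$. If $C$ is not trivial, the Loewy length of $D_n$ is
$n$.
\end{corollary}

\Proof
The invariants of a separable algebra under a group of invertible order form a
separable algebra, so that $D_n^0$ is semisimple by (\ref{degzero}). The ideal
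$\bigoplus_{d\ge1}D_n^d$ is nilpotent, and generated by $D_n^1$. Finally,
$D_n^d=0$ for $d\ge n$, and $D_n^{n-1}$ is spanned by the brackets of $n$ letters
of $B_1=\K C$. It is nonzero if $\dim B_1\ge2$.
\qed

\section{Abelian color groups}

\subsection{The quiver}

In this section, $C$ is a finite abelian group of order $\ell$, and we assume
that $\K C\simeq\K^\ell$. Define a commutative semigroup $M$, written
additively, and a weight $|\cdot|$ on it, as follows. In case (a),
$M=\N^\ell\setminus\{0\}$, and $|a|$ is the sum of the entries of $a$. In case
(b), $M$ is the product of the positive integers by the character group of $C$,
and $|(m,\chi)|=m$. For Solomon's descent algebra, $M$ is the set of positive
integers.

The algebra $B_m$ has a basis of orthogonal idempotents $z_a$, $|a|=m$. In case
(a), $z_a$ is the sum of the tensor products of primitive idempotents of $\K C$
with multiplicities $a$. In case (b),
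$z_{(m,\chi)}=\frac1\ell\sum_{g\in C}\chi(g^{-1})g^{\otimes m}$. In both cases,
the inclusion $B_{p+q}\subseteq B_p\otimes B_q$ reads
$z_c=\sum_{a+b=c}z_a\otimes z_b$. Therefore, if $Q$ is a bracket of letters whose
indices add up to $c$, the derivation $\partial_Q$ maps $z_c$ to $Q$ and kills
the other $z_a$. The space $\uu^1$ is spanned by the elements
\begin{equation}
e_{ab}=[z_a,z_b]=-e_{ba},\qquad a\ne b,\quad |a+b|\le n.
\end{equation}

The algebra $A^0$ has a basis of orthogonal idempotents $1_\lambda$, indexed by
the multisets $\lambda$ of elements of $M$ of total weight $n$. The
$e_{ab}1_\lambda$, for unordered pairs $\{a,b\}$ with $a+b\in\lambda$, form a basis
of $A^1$. So $T_{A^0}(A^1)$ is the path algebra of the quiver $\QQ_n$ whose
vertices are the $\lambda$, and whose arrows replace a part $a+b$ by two distinct
parts $a$ and $b$. Paths are composed from right to left. In $\K\QQ_n$, we write
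$e_{ab}$ for the sum over $\lambda$ of the arrows $e_{ab}1_\lambda$. An identity
between the $e_{ab}$ amounts to one relation at each vertex.

\subsection{The relations}

A \emph{tree} is a bracketing of a word over $M$, such as $((ab)c)d$, and its
\emph{sum} is the sum of its leaves. Trees are taken modulo antisymmetry,
$XY=-YX$. A tree is \emph{admissible} if, at each node, the two subtrees have
different sums. For admissible trees with three or four leaves, we set
\begin{equation}\label{trees}
\begin{split}
e_{(ab)c}&=[e_{ab},e_{a+b,c}],\qquad
e_{((ab)c)d}=[e_{(ab)c},e_{a+b+c,d}],\\
e_{(ab)(cd)}&=[e_{ab},[e_{cd},e_{a+b,c+d}]]\qquad\text{if }a+b\notin\{c,d\}.
\end{split}
\end{equation}
The last condition holds for at least one of $(ab)(cd)$ and $(cd)(ab)$. When it
holds for both, the two formulas agree modulo the relation (B1) below.

\begin{theorem}\label{explicit}
The opposite algebra of $D_n$ is the quotient of $\K\QQ_n$ by the following
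relations, written whenever all their terms are defined. The \emph{branch
relations} are
\begin{align}
[e_{ab},e_{cd}]&=0
 &&\text{if } a+b\notin\{c,d\},\ c+d\notin\{a,b\},\tag{B1}\\
[e_{pq},[e_{p'q'},e_{ab}]]&=0
 &&\text{if } p+q=p'+q'=a,\tag{B2}\\
[e_{ab},[e_{ac},e_{pq}]]&=0
 &&\text{if } p+q=a,\ b\ne a+c,\ c\ne a+b.\tag{B3}
\end{align}
The \emph{Jacobi relations}, in which $a=p+q$ for {\rm(J2)} and $p+q=p'+q'$ for
{\rm(J3)}, are
\begin{gather}
e_{(ab)c}+e_{(bc)a}+e_{(ca)b}=0,\tag{J1}\\
e_{((ap)q)c}-e_{((aq)p)c}+e_{((pq)c)a}+e_{(ca)(pq)}=0,\tag{J2}\\
e_{((pq)p')q'}-e_{((pq)q')p'}+e_{((p'q')p)q}-e_{((p'q')q)p}=0.\tag{J3}
\end{gather}
\end{theorem}

\Proof
In $\uu$, the element $e_T$ is the bracket of letters encoded by $T$, and the
Jacobi relations are identities of the free Lie algebra $L$. The branch
relations hold in $\uu$ because there is no letter in which to substitute. Let
$\tilde\uu$ be the Lie algebra defined by the generators $e_{ab}$ and the six
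families of relations. We show that $\tilde\uu\to\uu$ is injective in degrees
at most $3$. It will then be bijective by Theorem~\ref{lie}, and
Proposition~\ref{univ} will apply to the quotient of $\K\QQ_n$, exactly as in the
proof of Theorem~\ref{main}.

\smallskip
\emph{Step 1: in degrees $2$ and $3$, $\tilde\uu$ is spanned by the $e_T$.}
Write $e_{ab}\to e_{cd}$ if $a+b\in\{c,d\}$, and say that these generators are
\emph{linked}. The weight increases strictly along $\to$, and generators which
are not linked commute by (B1). This settles degree $2$.

Consider the brackets of three generators, not necessarily distinct. If at most
one of the three pairs is linked, one generator commutes with the other two,
and all these brackets vanish. If exactly two pairs are linked, say $\{u,w\}$
and $\{v,w\}$, the brackets are multiples of $[u,[v,w]]=[v,[u,w]]$. For
$u\to w\to v$, this is $\pm e_T$ for a tree of shape $((ab)c)d$. For
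$u\to w\leftarrow v$, it is $\pm e_T$ for a tree of shape $(ab)(cd)$ if $u$ and
$v$ have different sums, and zero by (B2) otherwise. For $u\leftarrow w\to v$,
it is zero by (B3). Finally, if all pairs are linked, the generators are, up to
sign, $u=e_{pq}$, $v=e_{ac}$ and $w=e_{a+c,a}$, with $a=p+q$. Their brackets are
spanned by $[[u,v],w]=e_{((pq)c)a}$ and $[v,[u,w]]=e_{(ac)(pq)}$.

\smallskip
\emph{Step 2: in degrees at most $3$, the linear relations between the $e_T$ in
$\uu$ hold in $\tilde\uu$.}
We extend $T\mapsto e_T\in\tilde\uu$ to all trees with two, three or four
leaves. To this aim, we remove the non-admissible nodes, starting from the
leaves, by the rules
\begin{equation}\label{rule}
aa\longrightarrow0,\qquad Y(PQ)\longrightarrow(YP)Q-(YQ)P,
\end{equation}
where $Y$ and $PQ$ are admissible and have the same sum. The resulting trees
are admissible. There is a choice only when $Y$ and $PQ$ both have two leaves,
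and it does not affect $e_T$, by (J3).

Let $J(X,Y,Z)=(XY)Z+(YZ)X+(ZX)Y$. We have to check that our map kills
\begin{equation}
J(a,b,c),\qquad J(a,b,c)\,d,\qquad J(pq,b,c).
\end{equation}
As $J$ is alternating, we can assume that $a,b,c$ are distinct in the first two
expressions, and that $p\neq q$ and $b\ne c$ in the third one, for which we set
$a=p+q$.

Suppose first that $a,b,c$ are distinct. If one of them is the sum of the other
two, the three expressions vanish by (\ref{rule}). Otherwise, the first one is
(J1). If $d\ne a+b+c$, the second one is the bracket of (J1) with
$e_{a+b+c,d}$. The third one is the bracket of $e_{pq}$ with (J1), by
(\ref{trees}) and the fact that $e_{pq}$ commutes with $e_{a+b,c}$ and
$e_{a+c,b}$.

Next, $J(pq,a,c)$ is (J2) up to sign, provided that $c\ne2a$.

There remain $J(a,b,c)\,d$ with $d=a+b+c$, and $J(pq,a,d)$ with $d=2a$. In both,
a leaf $d$ is the sum of the three others. The identities already obtained
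reduce any tree with such leaves to a combination of trees $((du)v)w$. Indeed,
(\ref{rule}) reduces $d((uv)w)$ to trees of shapes $(d(uv))w$ and $(du)(vw)$,
and these are expanded by means of $J(d,u,v)\,w$ and $J(du,v,w)$, which have
been dealt with above. Since $d$ occurs only once, the distinct trees
$((du)v)w$ are linearly independent in $L$. So the two remaining expressions,
which are zero in $L$, are reduced to zero.
\qed

\section{Examples}

\subsection{Solomon's descent algebra}

Let $C$ be trivial, so that the vertices of $\QQ_n$ are the partitions of $n$.
For $n\le5$, all the relations of Theorem~\ref{explicit} are trivial in the path
algebra. For $n=6$, there is only one, given by (J3) with $p=p'=1$ and
$q=q'=2$ at the vertex $(6)$:
\begin{equation}\label{six}
e_{12}\,e_{31}\,e_{42}\,1_{(6)}=e_{12}\,e_{32}\,e_{51}\,1_{(6)}.
\end{equation}
It identifies the two paths $6\to42\to321\to2211$ and $6\to51\to321\to2211$.
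The quiver $\QQ_6$ has $11$, $9$, $8$, $4$ and $1$ paths of lengths $0$ to $4$,
and we recover the dimension $33-1=2^5$.

For $n=7$, there are four relations: (J1) and (J2) at the vertex $(7)$, (J3) at
$(6,1)$, and (B2) at $(4,3)$. The last one is the Serre relation
$[e_{12},[e_{12},e_{31}]]=0$. They generate an ideal of dimension $8$ in a path
algebra of dimension $72$.

\subsection{Optimality of the bound}

Call a graded algebra \emph{quadratic} if it is the quotient of the tensor
algebra of its component of degree $1$, over its component of degree $0$, by
relations of degree $2$.

\begin{proposition}\label{sharp}
For $n\ge6$, none of the algebras of Theorem~\ref{main} is quadratic.
\end{proposition}

\Proof
Let first $C$ be trivial. A part equal to $1$ is never split, so that the paths
starting from $(6,1^{n-6})$ and their relations are those starting from $(6)$ in
$\QQ_6$. No relation (B1) or (J1) involves their subpaths, and (\ref{six}) does
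not follow from the relations of degree $2$.

In general, the morphisms of monoids $\{1\}\to C\to\{1\}$ induce maps which
preserve both products and the spaces of letters, hence also the degree. They
make the descent algebra of $\SG_n$ a graded retract of $D_n$. The construction
of the algebra defined by the relations of degree $2$ is functorial, so a
retract of a quadratic algebra is quadratic.
\qed

\end{document}
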